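# Equation-of-state-independent ordering of dark-matter-admixed hyperon stars: Implications for multimessenger constraints

Claude

*Autonomous unpublished manuscript*

**Abstract** Limits on dark matter in hyperon stars rely on trends found numerically for selected equations of state: the maximum mass, the radius and the tidal deformability fall as dark matter is added. We prove these trends in full general relativity for a general equation of state. The condition on the dark component is local: the total energy density must be at least that of baryonic matter at the same total pressure. The result is nonperturbative, admits first-order phase transitions, and covers single-fluid and two-fluid stars. Its proof uses a monotone form of the structure equations and a relativistic Clairaut–Radau equation in which the density and the sound speed do not appear explicitly. Limits obtained for individual hyperon coupling schemes thereby extend to whole classes of equations of state. We also obtain an analytic proof of the causal upper limits on mass, radius and tidal deformability, and an explicit bound on the dark fraction. For the $f$-mode we prove a lower bound on the Cowling frequency, while its monotonicity remains open.

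**Keywords** Neutron stars · Hyperons · Dark matter · Tidal deformability · Comparison theorem

## 1 Introduction

The composition of neutron star cores has to be inferred from a few global quantities. Heavy pulsars require a maximum mass of about $2M_\odot$ or more [1], GW170817 limits the tidal deformability $\Lambda$ [2], and HESS J1731−347 suggests a small radius at low mass [3]. Hyperons make the first requirement harder to meet, to a degree that depends on their poorly known couplings [4].

Dark matter offers further freedom. Zhang et al. [5] added Higgs-portal fermions with a constant Fermi momentum $k_F^\chi$ [6] to six hyperonic equations of state (EOSs). They found that $M_{\max}$, the radius and $\Lambda$ decrease with $k_F^\chi$, while the $f$-mode frequency increases. Four of their EOSs survive the data, in windows lying within $0.027$–$0.040$ GeV. Similar static trends appear in two-fluid stars with dark cores [7,8]. Kalita et al. [9] surveyed 257 mean-field parameter sets at a fixed dark fraction and found a limit nearly proportional to the excess of $M_{\max}$ over the pulsar mass. These results are numerical, and the trends have exceptions: for a 100 MeV fermion, $\Lambda$ rises with the dark fraction [9]. One would therefore like a criterion that guarantees them.

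The closest general results concern extremal EOSs. Rhoades and Ruffini [10] argued that the stiffest causal EOS maximizes the mass, and Hartle [11] pointed out that their variational argument was incomplete. Van Oeveren and Friedman [12] used the same EOS to compute an upper limit on $\Lambda$. Most recently, Sun and Lattimer [13] treated these extremal problems, including admixed stars, with Pontryagin's principle, reading the signs of the switching functions from numerical integrations. These works do not order the stars of two arbitrary EOSs. Such an ordering is not evident, because the density profiles of two stars of equal mass must cross, and because the tidal equation contains the sound speed, which need not be ordered.

In this work we prove that ordering. Several tools are classical. Our main variable is a relativistic version of the quantity $P+m^2/8\pi r^4$ in Chandrasekhar's integral theorems [14]. The continuation argument follows Serrin's sweeping principle [15], the interior estimates are of the Buchdahl–Bondi type [16], and the tidal variable generalizes that of the Newtonian Clairaut–Radau theory [17]. To our knowledge, the monotone structure of the relativistic equations and the resulting comparison are new. We compute no stellar models, and all quoted stellar data come from the literature.

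Section 2 specifies the matter models and rewrites the structure equations. Section 3 states and proves the comparison, then applies it to the observational constraints and discusses the $f$-mode. Section 4 collects the conclusions. We set $G=c=\hbar=1$.

## 2 Theoretical model

### 2.1 Baryonic matter and hyperon-meson couplings

By an EOS we mean a nondecreasing function $\varepsilon=E(P)$ with $E(0)>0$ and $E(P)\ge P$, locally Lipschitz apart from finitely many jumps. The condition $E(0)>0$ holds for the BPS crust [18] and for self-bound matter. We call $E_2$ *softer* than $E_1$ if $E_2(P)\ge E_1(P)$ at every pressure.

This order can be checked directly in a mean-field model. Suppose that a parameter changes the energy density at fixed baryon density $n$ at the rate $X(n)$. The pressure then changes at the rate $n\,dX/dn-X$. With $c_s^2=dP/d\varepsilon$, the rate of change of $\varepsilon$ at fixed pressure is

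$$
X-\frac{n\,dX/dn-X}{c_s^2}=-(\varepsilon+P)^2\frac{d}{dP}\frac{X}{\varepsilon+P}. \tag{1}
$$

The energy is stationary in the scalar fields and particle fractions. A common logarithmic rescaling of the $\phi$-hyperon couplings therefore has $X=m_\phi^2\phi_0^2$, and one of the $\sigma^*$-hyperon couplings has $X=-m_{\sigma^*}^2\sigma_0^{*2}$. If $|X|/(\varepsilon+P)$ grows with density, the first stiffens the EOS and the second softens it.

### 2.2 Dark matter model

Hats denote the total quantities of the star that is to be compared with a reference EOS $E$. Our hypothesis is

$$
\hat\varepsilon(r)\ge E\big(\hat P(r)\big)\qquad\text{wherever }\hat P(r)>0. \tag{2}
$$

It holds for every star of an EOS softer than $E$.

For baryons with EOS $E_B$ and a dark component of negligible interaction energy, Eq. (2) with $E=E_B$ reads $\varepsilon_\chi\ge E_B(P_B+P_\chi)-E_B(P_B)$. A sufficient condition is

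$$
P_\chi\le c_{\min}^2\,\varepsilon_\chi , \tag{3}
$$

where $c_{\min}$ is the least baryonic sound speed between $P_B$ and $P_B+P_\chi$. For a Fermi gas, $P_\chi/\varepsilon_\chi\le (k_F^\chi)^2/5m_\chi^2$. Equation (3) does not refer to the dark profile. It can be applied to a constant Fermi momentum, and equally to the fixed-fraction and two-fluid models that are preferred on thermodynamic grounds [9].

The models of Ref. [5] are also ordered among themselves. We write $k=k_F^\chi$ and place the crust-core transition at a fixed baryon density. We drop the Higgs mean field, which shifts baryon masses by about $10^{-12}$ GeV. In the core,

$$
E_k(P)=\varepsilon_\chi+E_B(P-P_\chi),\qquad 
\frac{dE_k(P)}{d\varepsilon_\chi}=1-\frac{c_\chi^2}{c_s^2},\qquad 
c_\chi^2=\frac{dP_\chi}{d\varepsilon_\chi}=\frac{k^2}{3(k^2+m_\chi^2)}. \tag{4}
$$

The outer crust does not depend on $k$. In the inner crust, $\varepsilon^{4/3}$ is linear in $P$ between a fixed lower end and the edge of the core. Its slope grows with $k$ if $c_\chi$ is below the crust sound speed at that edge. Hence $E_k(P)$ is nondecreasing in $k$ whenever $c_\chi$ lies below these two sound speeds. This is amply satisfied for $m_\chi=200$ GeV and $k\le0.06$ GeV, where $c_\chi^2\le3\times10^{-8}$.

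### 2.3 Stellar structure equations

Let $e^{\Phi}$ be the lapse and $m(r)$ the enclosed mass. We define

$$
a=\sqrt{1-\frac{2m}{r}},\quad g=\frac{m+4\pi r^3P}{ra},\quad \kappa=a+g,\quad \Pi=8\pi r^2P,\quad w=4\pi r^2(\varepsilon+P). \tag{5}
$$

A dot denotes $ra\,d/dr$. The Tolman–Oppenheimer–Volkoff equations are

$$
\frac{dm}{dr}=4\pi r^2\varepsilon,\qquad \dot\Phi=g,\qquad \dot P=-(\varepsilon+P)g. \tag{6}
$$

A *star* is a solution with a regular center, $2m<r$, $P>0$ for $r<R$, and vacuum for $r>R$. Its energy density is required to be piecewise Lipschitz, nonincreasing in $r$, and at least $P$. Stability is not assumed. In a two-fluid star, the total density and pressure obey Eq. (6).

The definitions give

$$
\Pi=2a\kappa-a^2-1,\qquad \kappa^2=1+g^2+\Pi, \tag{7}
$$

so that $0<a\le1\le\kappa$. Differentiating $a$ and $\Pi$, and then the first identity in Eq. (7), yields

$$
\dot a=ag-w,\quad \dot\Pi=2a\Pi-2gw,\quad \dot\kappa=\Pi-g^2,\quad \dot g=\Pi+w-\kappa g. \tag{8}
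$$

The equation for $\kappa$ does not contain $\varepsilon$. This motivates the variable

$$
q=\frac{\kappa^2-1}{8\pi r^2}=P+\frac{g^2}{8\pi r^2}. \tag{9}
$$

It equals the central pressure $P_c$ at $r=0$, and $M^2/[8\pi r^3(r-2M)]$ outside the star. Equations (7) and (8) give $4\pi r^2\dot q=-g(1-a^2+g^2)$, and so

$$
q(r)=\int_r^\infty\mathcal G\,dr',\qquad 
\mathcal G=\frac{(\kappa-a)\left[1-a^2+(\kappa-a)^2\right]}{4\pi r'^3a}. \tag{10}
$$

On the domain $0<a\le1\le\kappa$, the function $\Pi$ in Eq. (7) increases strictly with both $a$ and $\kappa$. The function $\mathcal G$ increases strictly with $\kappa$ and decreases strictly with $a$.

An EOS determines one star $S_p$ for each central pressure $p$ [19]. The pressure falls strictly, so each jump of $E$ is crossed at most once, with $m$ and $P$ continuous. Buchdahl's bound $2m/r\le8/9$ [16] gives $R^2\le1/[3\pi E(0)]$.

We call a family of stars *continuous* if its radii are bounded and $q$ is jointly continuous in $r$ and the parameter. The family $S_p$ has this property, down to the vacuum at $p=0$. Indeed, for bounded $p$ the functions $m$ and $P$ are uniformly Lipschitz, and $g=O(r^2)$ uniformly. Any limit solves the integrated form of Eq. (6), and uniqueness identifies it.

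## 3 Multimessenger constraints for a general equation of state

### 3.1 Comparison of stars of equal mass

Our main result is the following.

**Theorem.** *Let $E$ be an EOS, and let $\hat S$ be a star of mass $M$ that obeys Eq. (2). Then $E$ has a star of the same mass, so that*

$$
M\le M_{\max}[E]. \tag{11}
$$

*Let $S=S_p$ be a star of $E$ with mass $M$, and assume one of the following.*

*(a) The pressure $p$ is the lowest central pressure that gives this mass.*

*(b) The star $\hat S$ is the last member of a continuous family obeying Eq. (2). All earlier members are heavier than $M$, and the first is heavier than every $S_{p'}$ with $p'\le p$.*

*Then*

$$
\hat P_c\ge P_c,\qquad \hat m(r)\ge m(r)\ \text{ for all }r,\qquad \hat R\le R,\qquad \hat\Lambda\le\Lambda. \tag{12}
$$

*The first and last inequalities are strict unless the two stars coincide.*

The two cases together cover the usual neutron star branch, along which the mass increases with $p$. Let $M_{\rm low}$ be the largest mass that $E$ attains before this branch begins. For an ordinary crust it is a white-dwarf mass, of order $1M_\odot$. Branch stars with $M>M_{\rm low}$ fall under (a). Lighter ones, such as HESS J1731−347, fall under (b): the family is the admixed branch, followed downward from any mass above $M_{\rm low}$.

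### 3.2 Maximum mass and radius

Let $S$ be a star of $E$, or the vacuum, and let $\hat S$ obey Eq. (2). For the moment their masses $M$ and $\hat M$ may differ. We first show that

$$
q\le\hat q\ \text{ everywhere}\quad\Longrightarrow\quad m\le\hat m\ \text{ everywhere}. \tag{13}
$$

Suppose that $m>\hat m$ on a maximal open interval. There $a<\hat a$ and $\kappa\le\hat\kappa$, so Eq. (7) gives $\hat P>P\ge0$. Equation (2) and the monotonicity of $E$ then give $\hat\varepsilon\ge E(\hat P)\ge\varepsilon$. Thus $m-\hat m$ does not increase on the interval. It vanishes at the left end, which is a contradiction.

Under the premise of Eq. (13) we now have $\hat a\le a$ and $\hat\kappa\ge\kappa$. Hence $\hat{\mathcal G}\ge\mathcal G$, strictly wherever $\hat m>m$. If $M<\hat M$, this includes all large radii, and Eq. (10) gives

$$
q\le\hat q\ \text{ everywhere},\quad M<\hat M\quad\Longrightarrow\quad q<\hat q\ \text{ for all }r\ge0. \tag{14}
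$$

Next let the two stars vary continuously with $t\in[0,1]$, with $M<\hat M$ for $t<1$. We claim that if $q\le\hat q$ at $t=0$, then the same holds for all $t$.

The set of $t$ for which it holds is closed. At any $t<1$ in this set the inequality is strict, by Eq. (14). Choose $r_0$ larger than all the stellar radii. On $[0,r_0]$ the strict inequality persists for nearby $t$ by compactness. For $r\ge r_0$ it follows from $M<\hat M$, since the exterior $q$ increases with mass. The set is therefore also open in $[0,1)$, which proves the claim.

Now fix the star $\hat S$ of the theorem, and raise the central pressure $p'$ of $S_{p'}$ from zero. As long as $S_{p'}$ has not reached the mass of $\hat S$, the claim gives $q\le\hat q$. At the center this reads $p'\le\hat P_c$. The mass of $\hat S$ must therefore be reached at a central pressure no larger than $\hat P_c$, and $q\le\hat q$ holds at the first such pressure. This proves Eq. (11), and gives $q\le\hat q$ in case (a).

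In case (b), the same argument gives $q\le\hat q$ between $S_p$ and the first member of the family. We then hold $S_p$ fixed and apply the claim along the family, which carries the inequality to $\hat S$.

In both cases $\hat P_c\ge P_c$, and Eq. (13) gives $m\le\hat m\le M$. Consequently $\hat m(R)=M$, so that $\hat R\le R$. If the stars differ, their mass functions differ, and Eq. (10) gives $\hat P_c>P_c$.

### 3.3 Tidal deformability

The static quadrupolar perturbation $H$ has a logarithmic derivative $y=rH'/H$, with $y(0)=2$, that satisfies [20,21]

$$
a^2(ry'+y^2)+\left[1-4\pi r^2(\varepsilon-P)\right]y+4\pi r^2\left[5\varepsilon+9P+\frac{\varepsilon+P}{c_s^2}\right]-6-4g^2=0. \tag{15}
$$

By Eq. (6), $(\varepsilon+P)/c_s^2=-\dot\varepsilon/g$. For two fluids this term is summed over the components [22], and the sum is again $-\dot\varepsilon/g$.

Set $v=ay$ and $\beta=(\Pi+w)/g\ge0$, so that $\dot g=(\beta-\kappa)g$. Equations (8) and (15) give

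$$
\begin{aligned}
\dot v&=-v(v+\kappa)+6+4g^2-5w-2\Pi+4\pi r^2\dot\varepsilon/g,\\
\dot\beta&=2a\beta-3w-\beta(\beta-\kappa)+4\pi r^2\dot\varepsilon/g .
\end{aligned} \tag{16}
$$

The density gradient cancels in the combination $z=v+2\kappa-\beta$. A reformulation that handles phase transitions has been used for numerical purposes in Ref. [23]; the present choice is designed to give monotonicity. Using $w=g\beta-\Pi$ and Eq. (7), we find

$$
\dot z=-v(v+\kappa)+(\beta-2\kappa)(\beta-\kappa)+4=4-z^2+(3\kappa-2\beta)z. \tag{17}
$$

At the center $\beta=3$ and $z=1$. At a density jump, including one at the surface, the junction condition is $\Delta y=4\pi r^3\Delta\varepsilon/(m+4\pi r^3P)$ [21]. It states precisely that $z$ is continuous.

The variable $K=g^2z$ removes $\beta$ as well:

$$
r\frac{dK}{dr}=F(K,a,\kappa)\equiv\frac1a\left(4g^2+\kappa K-\frac{K^2}{g^2}\right),\qquad g=\kappa-a. \tag{18}
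$$

Matter enters this equation only through $a$ and $\kappa$, the two functions ordered in Sect. 3.2. With $x=g/a$ and $z=K/g^2$, its partial derivatives are

$$
\frac{\partial F}{\partial\kappa}=x\left(8+gz+2z^2\right),\qquad 
-\frac{\partial F}{\partial a}=x\left[8+2z^2+x\left(4+\kappa z-z^2\right)\right]. \tag{19}
$$

To fix their signs, we show that every star satisfies, at all radii,

$$
\Pi\le1,\qquad\kappa\le\sqrt3,\qquad0<z<6,\qquad x<3. \tag{20}
$$

(i) Since $\varepsilon\ge P$, we have $w\ge\Pi$ and $\dot\Pi\le2\Pi(a-g)$. Since $P\le\varepsilon\le3m/4\pi r^3$, we also have $\Pi\le3(1-a^2)$. If $\Pi>1$, then $a^2<2/3$ and $2ag=\Pi+1-a^2>2a^2$, so $\dot\Pi<0$. Starting from zero, $\Pi$ cannot exceed 1.

(ii) If $\kappa^2>3$, then $g^2=\kappa^2-1-\Pi>1\ge\Pi$, so $\dot\kappa<0$. Starting from 1, $\kappa$ cannot exceed $\sqrt3$.

(iii) Equation (17) gives $\dot z=4$ at $z=0$, and $\dot z\le18\sqrt3-32<0$ at $z=6$. Hence $z$ stays between these values.

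(iv) Define $A=a+(1-a^2)/g=3a-\Pi/g$. From Eq. (8),

$$
\dot A=-\frac{\dot\kappa}{g^2}\left(\dot a+1-a^2\right)=-\frac{\dot\kappa}{g^2}\left(\frac{3m}{r}-4\pi r^2\varepsilon\right). \tag{21}
$$

Thus $A$ does not decrease where $\dot\kappa\le0$. Suppose that $x$, which starts from zero, reaches 3 at $r_2$. There $\Pi=7a^2-1\ge0$ and $\kappa=4a\le\sqrt3$, so $1/\sqrt7\le a\le\sqrt3/4$. It follows that

$$
A(r_2)=\frac{1+2a^2}{3a}\le\frac{3}{\sqrt7}<1.14 .
$$

Moreover $\dot\kappa=-1-2a^2<0$ at $r_2$, whereas $\dot\kappa>0$ near the center. Let $r_1$ be the last zero of $\dot\kappa$ before $r_2$. There $g^2=\Pi\le1$, and therefore

$$
A(r_1)=3\sqrt{1+2g^2}-4g\ge3\sqrt3-4>1.19 .
$$

This contradicts Eq. (21) and completes the proof of Eq. (20).

We return to the two stars of the theorem. At a fixed radius, keep $K$ at its value in $S$ and move along the segment from $(a,\kappa)$ to $(\hat a,\hat\kappa)$. Along it $a$ does not increase, and $\kappa$ and $g$ do not decrease. Hence $x\le\hat x<3$ and $0<K/g^2<6$ throughout.

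The square bracket in Eq. (19) is linear in $x$. It is positive at $x=0$, and at $x=3$ it is at least $20+3z-z^2>0$. Both expressions in Eq. (19) are thus positive on the segment, so

$$
\Sigma(r)\equiv F(K,\hat a,\hat\kappa)-F(K,a,\kappa)\ge0, \tag{22}
$$

with strict inequality wherever $\hat m>m$.

The difference $D=\hat K-K$ obeys $rD'=bD+\Sigma$, where $b=[\hat\kappa-(K+\hat K)/\hat g^2]/\hat a$. Near the center $b<2$ and $D=O(r^4)$, so the homogeneous term vanishes. Therefore

$$
D(r)=\int_0^r\Sigma(s)\exp\left(\int_s^r b\,\frac{dr'}{r'}\right)\frac{ds}{s}\ge0. \tag{23}
$$

Outside both stars the backgrounds coincide, and $D=ag^2(\hat y-y)$.

It remains to pass from $y$ to $\Lambda$. The deformability is defined by the exterior solution [20]

$$
H=r(r-2M)+3\Lambda M^5H_d(r),\qquad H_d\sim r^{-3}.
$$

This normalization is possible because a purely decaying solution would have $z\to-1$. Since $z$ is finite, $H$ has no zero and is positive. The Wronskian $r(r-2M)(H\hat H'-\hat HH')$ is constant in the common exterior. Evaluating it at infinity gives

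$$
15M^5(\Lambda-\hat\Lambda)=(r-2M)\,H\hat H\,(\hat y-y)\ge0. \tag{24}
$$

By Eqs. (22) and (23), equality requires $\hat m\equiv m$. This completes the proof of the theorem.

### 3.4 Allowed parameter ranges

We first apply the theorem to the family $E_k$ of Sect. 2.2, for any baryonic core EOS that meets the sound-speed condition given there. For $k_2>k_1$,

$$
M_{\max}(k_2)\le M_{\max}(k_1),\qquad R(M;k_2)\le R(M;k_1),\qquad\Lambda(M;k_2)\le\Lambda(M;k_1). \tag{25}
$$

For the last two inequalities we take each model to have a single neutron star branch that reaches above $M_{\rm low}$, as in Ref. [5].

A lower limit on $M_{\max}$, or an interval for $R$ or $\Lambda$ at a given mass, therefore selects a single interval of $k$. So does any combination of such constraints. No further allowed region can hide between grid points or beyond an edge that has been found. Similarly, if one mass-radius curve passes on the large-radius side of the HESS J1731−347 region, so do all curves with smaller $k$.

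The theorem also compares different baryonic EOSs at fixed $k$. Taking the numerical values of Ref. [5] as input, at their quoted precision and with a common crust, we obtain the following extensions.

(i) EOS3 has $M_{\max}\simeq1.95M_\odot$. No dark component obeying Eq. (3) can raise this to $2M_\odot$, whatever its amount or distribution.

(ii) The upper limit $k\simeq0.040$ GeV found for EOS5 holds for every baryonic EOS softer than EOS5.

(iii) Every EOS that is softer than EOS5 and stiffer than EOS6 has its $M_{\max}$, $R(M)$ and $\Lambda(M)$ between theirs. It passes the $2M_\odot$ and GW170817 constraints throughout $0.027\le k\le0.031$ GeV.

Next we remove all assumptions on the hyperon couplings. Let the EOS be known up to a pressure $P_0$, and let $E_c$ continue it as $E(P_0)+P-P_0$. Every causal continuation is softer than $E_c$. For any such continuation, with any dark component obeying Eq. (3), a star with $M>M_{\rm low}[E_c]$ satisfies

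$$
M\le M_{\max}[E_c],\qquad \hat R\le R(M;E_c),\qquad\hat\Lambda\le\Lambda(M;E_c). \tag{26}
$$

These are the upper limits proposed and evaluated in Refs. [10,12,13]. Here they follow analytically, for every low-density EOS and matching pressure, and they include twin stars and unstable branches. The lower limits of Ref. [13] compare EOSs that cross, and they are not covered.

Finally, the theorem gives explicit rates. The stars of the EOS $sE(P/s)$ are those of $E$ with all masses and lengths divided by $\sqrt s$. Consider a pressureless dark component carried by the baryons, with $\varepsilon_\chi\ge f_\chi\varepsilon_B$ everywhere, and set $s=1+f_\chi$. Then $\hat\varepsilon\ge sE_B(\hat P)\ge sE_B(\hat P/s)$. For $\sqrt s\,M>M_{\rm low}$ the theorem yields

$$
M\le\frac{M_{\max}[E_B]}{\sqrt s},\qquad \hat R\le\frac{R_B(\sqrt s\,M)}{\sqrt s},\qquad\hat\Lambda\le\Lambda_B(\sqrt s\,M), \tag{27}
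$$

where $R_B$ and $\Lambda_B$ refer to the purely baryonic sequence. A pulsar of mass $M_{\rm obs}$ thus has

$$
f_\chi\le\left(M_{\max}[E_B]/M_{\rm obs}\right)^2-1. \tag{28}
$$

This is a one-sided counterpart of the empirical relation of Ref. [9]. It is less tight than that fit, but it holds for every EOS.

### 3.5 Nonradial $f$-mode oscillation frequencies

The same variables give a bound on the frequencies computed in Ref. [5]. For a single fluid and $l=2$, the Cowling equations are [24]

$$
W'=\frac{1}{c_s^2}\left(\frac{\omega^2r^2e^{-2\Phi}}{a}V+\Phi'W\right)-\frac{6V}{a},\qquad V'=2\Phi'V-\frac{W}{ar^2}.
$$

The expression in parentheses vanishes at the surface. With $\psi=Ve^{-2\Phi}$ and $\varrho=(\varepsilon+P)e^\Phi$, they become

$$
\big(\varrho\,re^{2\Phi}\dot\psi\big)^{\displaystyle\cdot}=6\varrho\,re^{2\Phi}\psi+\omega^2\dot\varrho\,\frac{r^3\psi}{g}, \tag{29}
$$

with $re^{2\Phi}\dot\psi=\omega^2r^3\psi/g$ at $r=R$.

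Since $\dot\varrho=e^\Phi\dot\varepsilon\le0$, the measure $d\nu=-d\varrho$ is positive. We include in it the drop of $\varrho$ to zero at the surface. Multiplying Eq. (29) by $\psi$, integrating by parts, and writing $\varrho(r)=\int_r^Rd\nu$ gives

$$
\omega^2\int\frac{r^3\psi^2}{g}\,d\nu=\int d\nu(s)\int_0^s e^{2\Phi}\big(\dot\psi^2+6\psi^2\big)\frac{dr}{a}. \tag{30}
$$

Let $u=\Phi-\Phi_c\ge0$, where $\Phi_c$ is the central value, and let $h=2e^{-u}$. Because $\dot\kappa\le\Pi\le2g$, we have $\kappa\le1+2u$. Hence $h^2+\kappa h\le4e^{-2u}+2(1+2u)e^{-u}$. This function decreases from the value 6 at $u=0$, so

$$
\big(h\,re^{2\Phi}\psi^2\big)^{\displaystyle\cdot}=re^{2\Phi}\big(\kappa h\psi^2+2h\psi\dot\psi\big)\le re^{2\Phi}\big(\dot\psi^2+6\psi^2\big).
$$

The inner integral in Eq. (30) is therefore at least $h\,re^{2\Phi}\psi^2$, evaluated at $s$. This gives $\omega^2\ge2e^{\Phi_c}\min\gamma$, with $\gamma=ge^\Phi/r^2$. By Eq. (8), $g\dot\gamma/\gamma=4\pi r^2\varepsilon-3m/r\le0$, which is Buchdahl's monotonicity [16]. The minimum is the surface value $M/R^3$, and so for every EOS

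$$
\omega^2\ge2e^{\Phi_c}\frac{M}{R^3}. \tag{31}
$$

Equality is approached by a homogeneous star in the Newtonian limit.

Dark matter raises $M/R^3$ at fixed mass, but it also lowers $e^{\Phi_c}$, and we have not proved that $\omega$ itself increases. A conditional statement is available in full general relativity, where $M\omega$ is empirically a nearly universal decreasing function of $\Lambda$ [25]. If that relation holds for both stars to relative accuracy $\delta$, then Eq. (12) gives $\hat\omega/\omega\ge(1-\delta)/(1+\delta)$.

## 4 Summary

We have proved that raising the energy density at given pressure cannot increase the maximum mass of a static relativistic star. At fixed mass along the neutron star branch, it cannot increase the radius, and it strictly lowers the tidal deformability of any star that it changes. The proof uses two functions, $a$ and $\kappa$, which remain ordered although the density profiles cross, and which alone determine the tidal response.

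For dark-matter-admixed hyperon stars, the static trends seen in individual models thus follow from the local condition (2). Constraints on the maximum mass, and on the radius or deformability at fixed mass, select a single interval of the dark Fermi momentum. A limit derived for one coupling scheme carries over to every EOS ordered with respect to it. The same theorem establishes the causal upper limits (26) and the explicit bounds (27) and (28).

Dilute halos and dark components with high pressure violate Eq. (2) and lie outside the theorem. For the $f$-mode we have obtained the lower bound (31) in the Cowling approximation. Whether its frequency obeys an exact comparison theorem remains open.
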